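\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sg}{\mathfrak{S}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}

\title{Counting frieze patterns with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frieze patterns of positive integers bounded by $1$'s are counted by the Catalan numbers. Cuntz, Holm and J{\o}rgensen asked for the number of frieze patterns with any other given boundary sequence, and proved that it is finite. We answer this question asymptotically. For every height $n$, the mean number over all boundary sequences with entries at most $H$ is asymptotic to $V_n\zeta(2)\zeta(n+2)^{-1}(\log H)^n$, where $V_n$ is the volume of an explicit polyhedral set. For every $n\ge2$, a typical individual boundary sequence has a number of frieze patterns of the same order of magnitude. In height two we prove an asymptotic formula, with a product of $p$-adic densities, which holds for almost every boundary sequence.
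\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Conway and Coxeter \cite{CC}, the frieze patterns of positive integers of height $n$ correspond to the triangulations of an $(n+3)$-gon. Cuntz, Holm and J{\o}rgensen \cite{CHJ} developed the theory in which the bounding $1$'s are replaced by an arbitrary \emph{boundary sequence} $b=(b_1,\dots,b_{n+3})$. Such a frieze with coefficients is a labelling of the sides and diagonals of the polygon which satisfies all Ptolemy relations and takes the values $b_i$ on the sides.

Two problems are raised in \cite{CHJ}. The first is to decide which friezes with coefficients occur inside Conway--Coxeter friezes. It was solved there for triangles, and in general by Cuntz and Holm \cite{CH}. The second is to count the friezes with a given boundary sequence. For $b\in\NN^{n+3}$ put
\[
F(b):=\#\{\text{friezes with coefficients over $\NN$ with boundary sequence } b\}.
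\]
This number is finite by \cite[Section 6]{CHJ}. Exact counts are known for other Dynkin types when the coefficients are trivial, see for instance \cite{FP}, and Kuwana and Matsuzaki \cite{KM} classify a class of friezes whose boundary consists of indeterminates. These results do not say how large $F(b)$ is for numerical $b$.

In height one, $F(b)$ is the number of divisors of $b_1b_3+b_2b_4$. So the problem is an arithmetic one, and it calls for an asymptotic answer. Our first main result holds in every height. The constant $V_n$ is a positive rational number, defined in Section \ref{sec:volume}; for example $V_1=2$ and $V_2=5$.

\begin{Theorem}[Thm.\ \ref{thm:mean}]
Let $n\ge1$. As $H\to\infty$,
\[
\frac1{H^{n+3}}\sum_{b\in\{1,\dots,H\}^{n+3}}F(b)
=V_n\frac{\zeta(2)}{\zeta(n+2)}(\log H)^n+O_n\big((\log H)^{n-1}\log\log H\big).
\]
\end{Theorem}

A mean value need not describe typical behaviour: the mean of the divisor function comes from rare integers. We show that from height two on the mean does give the typical order of magnitude.

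\begin{Theorem}[Thm.\ \ref{thm:typical}]
Let $n\ge2$. There are $c_n,C_n>0$ such that for $0<\varepsilon<\frac12$ and all sufficiently large $H$, all but $\varepsilon H^{n+3}$ of the sequences $b\in\{1,\dots,H\}^{n+3}$ satisfy
\[
c_n\Big(\frac{\log H}{\log(1/\varepsilon)}\Big)^n\le F(b)\le \frac{C_n}{\varepsilon}(\log H)^n .
\]
\end{Theorem}

For pentagons we obtain a precise formula. Here $\sigma_p(b)$ is the volume of the set of friezes over $\ZZ_p$ with boundary sequence $b$.

\begin{Theorem}[Thm.\ \ref{thm:pentagon}]
For all but $o(H^5)$ of the sequences $b\in\{1,\dots,H\}^5$,
\[
F(b)=(5+o(1))\,(\log H)^2\prod_p\sigma_p(b).
\]
If $b_1\cdots b_5$ is squarefree, the product equals $\frac{15}{\pi^2}\prod_{p\mid b_1\cdots b_5}\frac{p^2-p+1}{p^2+1}$.
\end{Theorem}

We expect the analogous formula in every height $n\ge3$, but we do not prove it; see Remark \ref{rem:open}.

For fixed $b$ the Ptolemy relations define an affine log Calabi--Yau variety of dimension $n$, and $F(b)$ counts its positive integral points. Powers of a logarithm are predicted for many surfaces of this kind by Harpaz \cite{Ha} and by Browning and Wilsch \cite{BW}. Mean values in families of surfaces were studied by Elsholtz and Tao \cite{ET} and by Conrey and Shah \cite{CS}. Ghosh and Sarnak \cite{GS} proved the integral Hasse principle for almost all Markoff type surfaces by bounding the variance of a partial count, and we follow that general strategy in Section \ref{sec:fans}. Integral points on the cone over $\mathrm{Gr}(2,5)$, that is, pentagons, were counted with respect to a different height by de la Bret\`eche \cite{Br}.

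In Section \ref{sec:ears} we extend to arbitrary coefficients the observation that a Conway--Coxeter frieze has an ear. Section \ref{sec:volume} computes the volume which governs the count. In Section \ref{sec:mean} we build friezes by attaching ears, count lattice points at each step, and obtain the mean value. Section \ref{sec:fans} contains the variance estimate and the result on typical boundary sequences. Pentagons are treated in Section \ref{sec:pentagons}.

\medskip
\noindent{\bf Convention:} Throughout, $n\ge1$ is fixed, $m:=n+3$, $H$ is large and $L:=\log H$. Implied constants may depend on $n$. We write $\tau$ for the number of divisors and $\varphi$ for Euler's function.

\section{Configurations and ears}\label{sec:ears}

A \emph{positive frieze} on the $m$-gon is a family of real numbers $c_{i,j}=c_{j,i}>0$, for $1\le i<j\le m$, such that
\[
c_{i,k}c_{j,\ell}=c_{i,j}c_{k,\ell}+c_{i,\ell}c_{j,k}\qquad(i<j<k<\ell).
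\]
Its boundary sequence is $b_i=c_{i,i+1}$, with indices modulo $m$. By \cite[Section 3]{CHJ} this is equivalent to the description by infinite arrays. We use two standard facts.

First, for any triangulation $T$, the values on the $m$ sides and the $n$ diagonals of $T$ identify the set of positive friezes with $\RR_{>0}^{m+n}$. We call these values the \emph{$T$-coordinates}. Every entry is a Laurent polynomial in them with positive coefficients, homogeneous of degree one \cite{Sc}.

Second, a \emph{configuration} is a tuple $v_1,\dots,v_m\in\RR^2$ with $\det(v_i,v_j)>0$ for $i<j$. The formula $c_{i,j}=\det(v_i,v_j)$ identifies positive friezes with configurations modulo $\SL_2(\RR)$; compare \cite{MOT}. We put $v_{i+m}:=-v_i$. A configuration is \emph{integral} if it lies in $\ZZ^2$, and \emph{primitive} if in addition every $v_i$ is a primitive vector. Integral configurations are always counted modulo $\SL_2(\ZZ)$.

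\begin{Lemma}\label{lem:ear}
In a positive frieze on a polygon with at least three vertices there is a vertex $i$ with
\[
c_{i-1,i+1}<c_{i-1,i}+c_{i,i+1}.
\]
\end{Lemma}

\begin{proof}
Choose $v_i$ of maximal Euclidean length. Apply the triangle inequality to
\[
c_{i-1,i+1}v_i=c_{i,i+1}v_{i-1}+c_{i-1,i}v_{i+1}.
\]
It is strict because $v_{i-1}$ and $v_{i+1}$ are linearly independent.
\end{proof}

For a Conway--Coxeter frieze this says that the quiddity cycle contains a $1$.

\begin{Definition}
A \emph{peeling} $\pi$ removes $n+1$ vertices of the $m$-gon, one at a time. In step $j$, let $a_j,a_j'$ be the entries on the two sides of the current polygon at the removed vertex, and let $x_j$ be the entry joining its two neighbours. Put $M_j:=\max(a_j,a_j')$ and
\[
\rho_j:=x_j/M_j\quad(1\le j\le n),\qquad \rho_{n+1}:=x_{n+1}/\min(a_{n+1},a'_{n+1}).
\]
A positive frieze is \emph{$\pi$-admissible} if $\rho_j\le4$ for all $j$.
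\end{Definition}

The entries $x_1,\dots,x_n$ sit on the diagonals of a triangulation $T_\pi$. Its $2n+3$ coordinates can also be listed, without repetition, as $a_1,a_1',\dots,a_{n+1},a'_{n+1},x_{n+1}$.

\begin{Lemma}\label{lem:peel}
\begin{enumerate}
\item Every positive frieze has a peeling with $\rho_j\le2$ for all $j$.
\item If a $\pi$-admissible frieze has boundary entries at most $H$, then its $T_\pi$-coordinates are at most $4^nH$.
\item If a $\pi$-admissible frieze has $T_\pi$-coordinates at least $1$, then all its entries are at least $4^{-n}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Use Lemma \ref{lem:ear} $n$ times. In the last triangle remove the vertex opposite to the smallest entry.

(2) Each of $a_j,a_j'$ is a boundary entry or one of $x_1,\dots,x_{j-1}$, so this follows by induction.

(3) Put the vertices back in reverse order, starting from the last triangle. Apart from $a_j,a_j'$, a new entry has the form $(a_jc+a_j'c')/x_j$ with old entries $c,c'$. It is therefore at least $\frac14\min(c,c')$.
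\end{proof}

\section{The volume}\label{sec:volume}

Let $T$ be a triangulation with diagonal entries $x_1,\dots,x_n$. On the set of positive friezes consider the measure
\[
\omega:=db_1\cdots db_m\,\frac{dx_1\cdots dx_n}{x_1\cdots x_n}.
\]
A flip replaces one $x_j$ by $f/x_j$, where $f$ does not involve $x_j$. Hence $\omega$ is independent of $T$, and so is the corresponding measure for fixed $b$.

Integral friezes lie in the set where all entries are at least $1$. For trivial coefficients this is the superunitary region of Gunawan and Muller \cite{GM}. We find its volume by tropicalizing, in the sense of \cite{FG}. For a diagonal entry $c$, let $c^{\rm t}(\xi)$ be the maximum of $k_1\xi_1+\dots+k_n\xi_n$ over the monomials $x_1^{k_1}\cdots x_n^{k_n}$ occurring in $c$ when all $b_i$ are set to $1$.

\begin{Definition}
Let $V_n$ be the Lebesgue measure of
\[
P_n:=\{\xi\in\RR^n\mid c^{\rm t}(\xi)\ge-1\text{ for all diagonal entries }c\}.
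\]
\end{Definition}

\begin{Lemma}\label{lem:volume}
The number $V_n$ is positive, rational and independent of $T$. Let $4^{-n}\le\theta\le1$ and $b\in[1,H]^m$. The positive friezes with boundary sequence $b$ and all entries at least $\theta$ have measure
\[
V_nL^n+O(E(b)L^{n-1}),\qquad\text{where }E(b):=1+\sum_i\log(H/b_i).
\]
\end{Lemma}

\begin{proof}
Write $x_j=He^{\xi_j}$. Positivity and homogeneity of the Laurent expansions give
\[
\log c=L+c^{\rm t}(\xi)+O(E(b)).
\]
The functions $c^{\rm t}$ are positively homogeneous. So for some constant $C$ our set is contained in $(L+CE(b))P_n$, and it contains $(L-CE(b))P_n$ whenever the latter factor is positive.

Take $b=(H,\dots,H)$ and $\theta=1$. By Lemma \ref{lem:peel}, each frieze in the set has a triangulation whose coordinates lie in $[1,4^nH]$. All its entries then lie between $1$ and $H^{O(1)}$. Thus $P_n$ is bounded. It is a finite union of rational polytopes and contains a neighbourhood of $0$, so $V_n$ is positive and rational. The formula follows from the two inclusions and $E(b)\ll L$. It shows that $V_n$ does not depend on $T$.
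\end{proof}

\begin{Example}\label{ex:V2}
We have $P_1=[-1,1]$. For $n=2$ the five functions are
\[
\xi,\quad\eta,\quad\max(\eta,0)-\xi,\quad\max(\xi,0)-\eta,\quad\max(\xi,\eta,0)-\xi-\eta.
\]
In the positive quadrant, $P_2$ is given by $|\xi-\eta|\le1$ and $\min(\xi,\eta)\le1$, and this part has area $2$. Each of the other quadrants contributes a unit square. So $V_2=5$.
\end{Example}

\section{The mean number of friezes}\label{sec:mean}

We first count the ways of attaching one ear.

\begin{Lemma}\label{lem:step}
Let $u,w\in\ZZ^2$ be primitive with $\det(u,w)=x>0$. Let $A,A'\ge1$ have minimum $A_-$ and maximum $A_+$, and let $0<\delta\le1$. The number of primitive $v\in\ZZ^2$ with
\[
\det(u,v)\in[A,(1+\delta)A),\qquad\det(v,w)\in[A',(1+\delta)A')
\]
is $O(A_-+AA'/x)$. It also equals
\[
\frac{\delta^2AA'}{\zeta(2)x}+O\big((A_-+A_+/x)\log 2A_-\big).
\]
\end{Lemma}

\begin{proof}
By symmetry let $A\le A'$. We may take $u=(1,0)$ and $w=(r,x)$. For $v=(t,a)$ the determinants are $a$ and $tx-ar$. So for each of the $O(A)$ values of $a$, the integer $t$ ranges over an interval of length $\delta A'/x$. This gives the upper bound. The number of such $t$ prime to $a$ is $\frac{\varphi(a)}a\frac{\delta A'}x+O(\tau(a))$. Now use
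\begin{equation}\label{eq:phi}
\sum_{A\le a<(1+\delta)A}\frac{\varphi(a)}a=\frac{\delta A}{\zeta(2)}+O(\log2A)
\end{equation}
and $\sum_{a\le2A}\tau(a)\ll A\log2A$.
\end{proof}

For a set $\mathcal B$ of positive friezes, let $\nu(\mathcal B)$ be the number of primitive configurations whose frieze lies in $\mathcal B$. Given a peeling $\pi$, a \emph{$\delta$-box} is a set on which each $T_\pi$-coordinate ranges over an interval $[(1+\delta)^k,(1+\delta)^{k+1})$ with $k\in\ZZ_{\ge0}$. Put $R:=L^4$. A $\pi$-admissible frieze is \emph{generic} if its $T_\pi$-coordinates are at least $R$ and $x_j\le M_j/R$ for $1\le j\le n+1$.

\begin{Lemma}\label{lem:box}
\begin{enumerate}
\item If a $1$-box $\mathcal B$ contains a $\pi$-admissible frieze, then $\nu(\mathcal B)\ll\omega(\mathcal B)$.
\item If an $L^{-1}$-box $\mathcal B$ contains a generic $\pi$-admissible frieze with boundary entries at most $H$, then
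\[
\nu(\mathcal B)=\big(1+O(L^{-1})\big)\,\zeta(2)^{1-m}\,\omega(\mathcal B).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Modulo $\SL_2(\ZZ)$ there are $\varphi(x_{n+1})$ pairs of primitive vectors with determinant $x_{n+1}$, and each has trivial stabilizer. Starting from such a pair, insert the other vectors in the order opposite to $\pi$. Each new vector is a positive combination of its two neighbours, so the result is a configuration. The choices in each step are counted by Lemma \ref{lem:step}.

Denote the lower end points of the intervals for $a_j,a_j',x_j$ by $A_j,A_j',X_j$. Then $\omega(\mathcal B)$ has the order of magnitude of
\[
\delta X_{n+1}\prod_{j=1}^{n+1}\delta^2A_jA_j'\ \prod_{j=1}^nX_j^{-1},
\]
and the quotient of the two is $1+O(\delta)$.

In (1) we have $x\ll A_+$ in every step, so step $j$ has $O(A_jA_j'/X_j)$ choices. There are $O(X_{n+1}^2)$ initial pairs, and the claim follows.

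In (2), step $j$ has $\delta^2A_jA_j'/(\zeta(2)x_j)$ choices, with relative error $O(L/(\delta^2R))=O(L^{-1})$. Replace $x_j$ by $X_j$ for $j\le n$, and sum $\varphi(x_{n+1})/x_{n+1}$ using \eqref{eq:phi}. In total $n+2=m-1$ factors $\zeta(2)^{-1}$ appear.
\end{proof}

For $B=(B_1,\dots,B_m)$ let $K^*(B)$ be the number of primitive configurations with $b_i\le B_i$ for all $i$. Put $|B|:=B_1\cdots B_m$.

\begin{Proposition}\label{prop:primitive}
If $0<B_i\le H$ for all $i$, then $K^*(B)\ll|B|L^n$. If moreover $B_i\ge H/L^2$ for all $i$, then
\[
K^*(B)=\zeta(2)^{1-m}V_n|B|L^n+O(|B|L^{n-1}\log L).
\]
\end{Proposition}

\begin{proof}
We may assume that all $B_i\ge1$. Let $D_\pi$ be the set of $\pi$-admissible friezes with all $T_\pi$-coordinates at least $1$ and all $b_i\le B_i$. By Lemma \ref{lem:peel}\,(2), the boxes meeting $D_\pi$ lie in the region
\[
1\le b_i\le2B_i,\qquad1\le x_j\le2\cdot4^nH\quad(j\le n),
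\]
whose measure is $O(|B|L^n)$. Lemmas \ref{lem:peel}\,(1) and \ref{lem:box}\,(1) now give the upper bound.

For the asymptotic formula we use a partition of unity. Let $\chi$ be the continuous function which is $1$ on $(0,2]$, linear on $[2,4]$ and $0$ on $[4,\infty)$. Put $\chi_\pi:=\prod_j\chi(\rho_j)$ and $\psi_\pi:=\chi_\pi/\sum_{\pi'}\chi_{\pi'}$. The denominator is at least $1$ by Lemma \ref{lem:peel}\,(1), and
\[
K^*(B)=\sum_\pi\int_{D_\pi}\psi_\pi\,d\nu.
\]
On a $\delta$-box every entry varies by a factor $1+O(\delta)$, being a positive Laurent polynomial. So $\psi_\pi$ varies there by $O(\delta)$.

Consider a $1$-box containing a non-generic point of $D_\pi$. On this box either some coordinate is less than $2R$, or some $x_j$ with $j\le n$ is within a factor $O(R)$ of a quantity determined by the other coordinates. This is clear unless genericity fails through $x_{n+1}>M_{n+1}/R$. In that case $\rho_{n+1}\le4$ shows that the three entries of the last triangle agree up to a factor $O(R)$, and $x_n$ is one of them. Hence these boxes have total $\omega$-measure $O(|B|L^{n-1}\log R)$. By Lemma \ref{lem:box}\,(1) the same bound holds for $\nu$.

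Cover the generic points of $D_\pi$ by $L^{-1}$-boxes and apply Lemma \ref{lem:box}\,(2). Those boxes which meet a hyperplane $b_i=B_i$ contribute $O(|B|L^{n-1})$ to both measures. On the others, $\psi_\pi$ vanishes outside $D_\pi$. Therefore
\[
K^*(B)=\zeta(2)^{1-m}\int\sum_\pi\psi_\pi1_{D_\pi}\,d\omega+O(|B|L^{n-1}\log L).
\]
The integrand takes values in $[0,1]$ and is supported on $1\le b_i\le B_i$. In this range it equals $1$ if all entries are at least $1$. By Lemma \ref{lem:peel}\,(3) it vanishes if some entry is less than $4^{-n}$. The claim follows from Lemma \ref{lem:volume}, since the integral of $E(b)$ over this range is $O(|B|\log L)$.
\end{proof}

\begin{Theorem}\label{thm:mean}
We have
\[
\sum_{b\in\{1,\dots,H\}^m}F(b)=V_n\frac{\zeta(2)}{\zeta(n+2)}H^mL^n+O(H^mL^{n-1}\log L).
\]
\end{Theorem}

\begin{proof}
For real $H$, let $K(H)$ and $N(H)$ count the integral configurations and the friezes over $\NN$ with boundary entries at most $H$. Writing $v_i$ as $g_i$ times a primitive vector gives
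\[
K(H)=\sum_{g\in\NN^m}K^*\Big(\frac H{g_1g_2},\frac H{g_2g_3},\dots,\frac H{g_mg_1}\Big).
\]
Here $|B|=H^m/(g_1\cdots g_m)^2$. We use the asymptotic formula of Proposition \ref{prop:primitive} if all $g_i\le L$, and the upper bound otherwise. This yields
\begin{equation}\label{eq:K}
K(H)=\zeta(2)V_nH^mL^n+O(H^mL^{n-1}\log L).
\end{equation}

Take a frieze over $\NN$ whose entries have greatest common divisor $g$, and a real configuration representing it. The vectors are rational combinations of $v_1,v_2$, so they generate a lattice, and its covolume is $g$. The integral configurations representing the frieze correspond to the lattices containing this one with index $g$. There are $\sum_{d\mid g}d$ of these. Hence $K(H)=\sum_dd\,N(H/d)$, and M\"obius inversion gives
\[
N(H)=\sum_d\mu(d)\,d\,K(H/d).
\]
Insert \eqref{eq:K} for $d\le L$ and the upper bound for $d>L$. Since $\sum_d\mu(d)d^{1-m}=1/\zeta(n+2)$, the theorem follows.
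\end{proof}

\section{Typical boundary sequences}\label{sec:fans}

From now on $n\ge2$. We label the vertices $*,0,1,\dots,n+1$ and use the fan of diagonals at $*$. Put $x_i:=c_{*,i}$ and $e_i:=c_{i,i+1}$. Then $b=(x_0,e_0,\dots,e_n,x_{n+1})$, and $x_1,\dots,x_n$ are the diagonal coordinates. The Ptolemy relations give
\begin{equation}\label{eq:fan}
c_{j,k}=x_jx_k\sum_{\ell=j}^{k-1}\frac{e_\ell}{x_\ell x_{\ell+1}}\qquad(0\le j<k\le n+1).
\end{equation}
In particular $c_{i-1,i+1}=f_i/x_i$, where
\[
f_i:=e_{i-1}x_{i+1}+e_ix_{i-1}\qquad(1\le i\le n).
\]

\begin{Lemma}\label{lem:integral}
Let all $x_i$ and $e_i$ be positive integers. Suppose that the prime $p$ divides at most one of $x_1,\dots,x_n$, and that all $f_i/x_i$ are $p$-integral. Then all entries are $p$-integral.
\end{Lemma}

\begin{proof}
In \eqref{eq:fan} the denominators $x_j$ and $x_k$ cancel. If $p\mid x_i$ with $j<i<k$, then the two terms of the sum which contain $x_i$ add up to $(f_i/x_i)/(x_{i-1}x_{i+1})$.
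\end{proof}

We fix the following data: real numbers $0<\alpha<\beta<1$ and $z\ge2$, an integer $q$ whose prime divisors are exactly the primes up to $z$, divisors $s_1,\dots,s_n$ of $q$, and units $r_1,\dots,r_n$ modulo $q$. Let $\mathcal Y$ be the set of tuples $y$ of pairwise coprime integers with
\[
H^\alpha<y_i\le H^\beta,\qquad y_i\equiv r_i\pmod q\qquad(1\le i\le n).
\]
For $y\in\mathcal Y$ we put $x_i:=s_iy_i$. Define
\[
Z(b):=\#\{y\in\mathcal Y\ :\ y_i\mid f_i\text{ for }1\le i\le n\},\qquad\Lambda:=(\beta-\alpha)L/q.
\]

\begin{Proposition}\label{prop:variance}
Suppose that $\beta\le\frac1{4n}$ or that $n=2$. Let $\EE$ be the average over the $b\in\{1,\dots,H\}^m$ in any fixed residue class modulo $q$. Then
\[
\limsup_{H\to\infty}\EE\,\big|Z/\Lambda^n-1\big|\ll z^{-1/(4n)},
\]
where the implied constant depends only on $n$.
\end{Proposition}

\begin{proof}
All terms $o(1)$ refer to $H\to\infty$ with the data fixed. We assume $\beta\le\frac1{4n}$ in Steps 1 to 3, and treat the other case in Step 4.

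\smallskip
\emph{Step 1: the first moment.}
Since $n\ge2$, every index $i$ has a neighbour in $\{1,\dots,n\}$. So one of $e_{i-1},e_i$ occurs in $f_i$ with a coefficient prime to $y_i$. Hence the $b$ satisfying the congruences for $y$ have density $1/(y_1\cdots y_n)$. The conditions for one or two tuples in $\mathcal Y$ have a period which is at most $H^{1/2}$ and prime to $q$. Their probability is therefore $1+o(1)$ times their density.

Without the coprimality condition, the sum of $1/(y_1\cdots y_n)$ is $(1+o(1))\Lambda^n$. The tuples in which two coordinates share a prime, necessarily greater than $z$, contribute
\[
\ll\Lambda^{n-2}\sum_{p>z}\Big(\frac{\Lambda+1}p\Big)^2\ll\frac{\Lambda^n}z .
\]
Thus $\EE Z=(1+O(1/z)+o(1))\Lambda^n$. By the Cauchy--Schwarz inequality it remains to prove
\begin{equation}\label{eq:second}
\EE Z^2\le\big(1+O(z^{-1/(2n)})+o(1)\big)\Lambda^{2n}.
\end{equation}

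\smallskip
\emph{Step 2: the density for a pair.}
For $y,\tilde y\in\mathcal Y$ write
\[
g_i:=\gcd(y_i,\tilde y_i),\qquad y_i=g_iu_i,\qquad\tilde y_i=g_i\tilde u_i,
\]
and set $u_0=\tilde u_0=u_{n+1}=\tilde u_{n+1}:=1$. Put
\[
\Delta_i:=u_{i-1}\tilde u_{i+1}-\tilde u_{i-1}u_{i+1},\qquad d_i:=\gcd(g_i,\Delta_i),\qquad g_i=d_ik_i.
\]
We claim that the density of the $b$ satisfying both systems of congruences is at most
\begin{equation}\label{eq:weight}
w(y,\tilde y):=\min\Big(\prod_{i=1}^n\frac{g_i}{y_i\tilde y_i},\ \prod_{i=1}^n\frac{\tau(g_i)d_i}{y_i\tilde y_i}\Big).
\end{equation}
This can be checked one prime at a time. Only a prime $p$ dividing some $y_i$ and some $\tilde y_j$ needs attention.

Suppose that $i\ne j$, say $i<j$. Then $e_{i-1}$ has a unit coefficient in $f_i$ and does not occur in $\tilde f_j$. Likewise $e_j$ has a unit coefficient in $\tilde f_j$ and does not occur in $f_i$. So the two congruences are independent.

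Suppose that $i=j$. By symmetry we may assume that $i<n$ and that the exact powers of $p$ in $y_i,\tilde y_i$ are $p^a,p^\gamma$ with $a\ge\gamma$. The first congruence determines $e_{i-1}$ modulo $p^a$. Given this, the second one says that $p^\gamma$ divides
\[
x_{i+1}\tilde f_i-\tilde x_{i+1}f_i=e_i(\tilde x_{i-1}x_{i+1}-x_{i-1}\tilde x_{i+1}),
\]
where $\tilde x_0=x_0$. Up to a unit this is $e_i\Delta_i$ if $i>1$, and $e_1x_0\Delta_1$ if $i=1$. A product of at most two independent uniform $p$-adic integers is divisible by $p^k$ with probability at most $(k+1)p^{-k}$. So the density at $p$ is at most
\[
p^{-a}\min\big(1,\ (\gamma+1)p^{-\gamma}\gcd(p^\gamma,\Delta_i)\big).
\]
This proves the claim.

\smallskip
\emph{Step 3: summation.}
The pairs with all $g_i=1$ contribute at most $(1+o(1))\Lambda^{2n}$ to $\sum w(y,\tilde y)$. For the other pairs note that
\begin{equation}\label{eq:weight2}
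w(y,\tilde y)\le\prod_i\frac{\tau(d_i)\tau(k_i)}{d_ik_i^2u_i\tilde u_i}.
\end{equation}
The sum of the right hand side over all values of the variables up to $H$ is $L^{O(1)}$. Moreover $d_i$ is prime to $u_{i\pm1}$ and $\tilde u_{i\pm1}$. So the condition $d_i\mid\Delta_i$ determines each of these four numbers modulo $d_i$ in terms of the other three. Put $Q:=H^{\alpha/5}$. We distinguish four cases.

(a) Some $k_i>Q$. These pairs contribute $\ll L^{O(1)}Q^{-1/2}$.

(b) Some $d_i>Q$, and $\max(u_j,\tilde u_j)>Q$ for a neighbour $j$ of $i$. The large variable lies in one class modulo $d_i$, so the sum of its reciprocals is $O(L/Q)$. These pairs contribute $\ll L^{O(1)}Q^{-1}$.

(c) Some $d_i>Q$, but neither (a) nor (b) holds. A neighbour $j\in\{1,\dots,n\}$ of $i$ then has $u_j,\tilde u_j\le Q$, and so $d_j=y_j/(k_ju_j)>Q^3$. Repeating this, and using $n\ge2$, we get $u_j,\tilde u_j\le Q$ and $d_j>Q^3$ for all $j\in\{1,\dots,n\}$. As $|\Delta_j|\le Q^2$, all $\Delta_j$ vanish. Since $u_j$ and $\tilde u_j$ are coprime, the pair $(u_j,\tilde u_j)$ depends only on the parity of $j\in\{0,\dots,n+1\}$. If $n$ is even, it is always $(1,1)$. If $n$ is odd, it is $(1,1)$ for even $j$, and one common pair occurs at the odd indices, of which there are at least two. In both cases the sum of $\prod_j(u_j\tilde u_j)^{-1}$ is bounded. The first bound in \eqref{eq:weight} reads $\prod_j(g_ju_j\tilde u_j)^{-1}$, so these pairs contribute $O(L^n)=o(\Lambda^{2n})$.

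(d) All $d_i,k_i\le Q$, and some $g_i>1$. Then this $g_i$ exceeds $z$. Fix all $d_i$ and $k_i$; they are prime to $q$. Each $u_i$ and $\tilde u_i$ lies in one class modulo $q$ in the interval $(H^\alpha/g_i,H^\beta/g_i]$, whose lower end is at least $Q^3$. The sum of the reciprocals over this class is $\Lambda+O(Q^{-3})$. One of the variables is further confined to a class modulo $D:=\max_id_i\le Q$, which changes its sum to $\Lambda/D+O(Q^{-3})$. Since $D\ge\prod_id_i^{1/n}$, these pairs contribute at most
\[
(1+o(1))\Lambda^{2n}\sum_{\max_i d_ik_i>z}\ \prod_i\frac{\tau(d_i)\tau(k_i)}{d_i^{1+1/n}k_i^2}\ll\Lambda^{2n}z^{-1/(2n)}.
\]
For the last bound, insert the factor $(\prod_id_ik_i/z)^{1/(2n)}\ge1$; the series still converges. This proves \eqref{eq:second}.

\smallskip
\emph{Step 4: the case $n=2$ with any $\beta<1$.}
For a single tuple $y$, the congruences fix $e_0$ modulo $y_1$ and $e_2$ modulo $y_2$, whatever the other boundary entries are. As $\beta<1$, the formula for $\EE Z$ remains valid. Let $Z^*$ count only those $y$ which also satisfy
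\begin{equation}\label{eq:restrict}
e_1/\gcd(e_1,x_1x_2)\ge H^\beta.
\end{equation}
For fixed $y$ this fails for at most $\tau(x_1x_2)H^\beta=o(H)$ values of $e_1$. Hence $\EE|Z-Z^*|=o(\Lambda^2)$, and it suffices to prove \eqref{eq:second} for $Z^*$.

Fix $e_1$, and let $y,\tilde y$ run over the tuples satisfying \eqref{eq:restrict}. The congruences for $y$ and $\tilde y$ say that $(e_0,x_0)\in\Gamma_1$ and $(e_2,x_3)\in\Gamma_2$, where
\[
\Gamma_1:=\{(e_0,x_0)\in\ZZ^2\ :\ y_1\mid e_0x_2+e_1x_0,\ \ \tilde y_1\mid e_0\tilde x_2+e_1x_0\}
\]
and $\Gamma_2$ is defined symmetrically. By the elimination in Step 2, the index $N_i$ of $\Gamma_i$ satisfies
\begin{equation}\label{eq:index}
\frac1{N_i}=\frac{\gcd(g_i,e_1\Delta_i)}{y_i\tilde y_i}\le\frac1{\lcm(y_i,\tilde y_i)}.
\end{equation}
Let $\lambda_i$ be the length of a shortest non-zero vector of $\Gamma_i$. The points of $\Gamma_i$ in a given class modulo $q$ form a coset of $q\Gamma_i$, so a square of side $H$ contains $H^2/(q^2N_i)+O(H/\lambda_i+1)$ of them. The probability of the $i$th condition is thus
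\[
1/N_i+O_q(\epsilon_i),\qquad\epsilon_i:=(H\lambda_i)^{-1}+H^{-2}.
\]
The two conditions are independent, since $e_1$ is fixed.

Fix also $y_2,\tilde y_2$, and let $(e_0,x_0)$ be a shortest vector of $\Gamma_1$. Its length is $O(H^\beta)$. If $e_0x_2+e_1x_0$ or $e_0\tilde x_2+e_1x_0$ vanishes, then $|e_0|\ge H^\beta$ by \eqref{eq:restrict}. Otherwise the divisor bound shows that the vector determines $y_1,\tilde y_1$ up to $H^{o(1)}$ choices. Summing over all possible vectors, we get
\[
\sum_{y_1,\tilde y_1}\lambda_1^{-2}\le H^{o(1)},\qquad\text{hence}\qquad
\sum_{y_1,\tilde y_1}\epsilon_1^2\le H^{-2+o(1)},\qquad
\sum_{y_1,\tilde y_1}\epsilon_1\le H^{\beta-1+o(1)}.
\]
The same holds with the indices exchanged. We also have $\sum_{a,a'\le H}\lcm(a,a')^{-1}\ll L^3$ and $2\epsilon_1\epsilon_2\le\epsilon_1^2+\epsilon_2^2$. Therefore
\[
\sum_{y,\tilde y}\Big(\frac{\epsilon_1}{N_2}+\frac{\epsilon_2}{N_1}+\epsilon_1\epsilon_2\Big)\le H^{\beta-1+o(1)}
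\]
uniformly in $e_1$, and the error terms are negligible.

It remains to average $1/(N_1N_2)$ over $e_1$, and here we drop \eqref{eq:restrict}. With $g:=g_1g_2$, equation \eqref{eq:index} gives
\[
\frac1{N_1N_2}\le\frac{\min\big(g,\ d_1d_2\gcd(g,e_1)\big)}{y_1\tilde y_1y_2\tilde y_2}.
\]
The probability that $d\mid e_1$, for $d\mid g$, is $1/d+O_q(1/H)$, and it is zero if $d>H$. So the mean of $\gcd(g,e_1)$ is at most $\tau(g)\big(1+O_q(\min(g/H,1))\big)$. Thus the mean of $1/(N_1N_2)$ is always $O_q(w(y,\tilde y))$, which suffices in cases (a), (b) and (c). For all other pairs $g\le Q^4=o(H)$, and the mean is at most $(1+o(1))w(y,\tilde y)$. Step 3 now gives \eqref{eq:second} for $Z^*$.
\end{proof}

\begin{Theorem}\label{thm:typical}
Let $n\ge2$. There are $c_n,C_n>0$ such that for $0<\varepsilon<\frac12$ and $H\ge H_0(n,\varepsilon)$, all but $\varepsilon H^m$ of the $b\in\{1,\dots,H\}^m$ satisfy
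\[
c_n\big(L/\log(1/\varepsilon)\big)^n\le F(b)\le C_nL^n/\varepsilon.
\]
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:mean} and Markov's inequality, the upper bound fails for a proportion at most $\varepsilon/2$ if $C_n$ is large enough.

For the lower bound take $\alpha=\frac1{8n}$, $\beta=\frac1{4n}$, $q=\prod_{p\le z}p$ and all $s_i=1$. Let $G$ be the sum of the functions $Z$ over the $\varphi(q)^n$ choices of $r_1,\dots,r_n$. Lemma \ref{lem:integral} shows that $F\ge G$. By Proposition \ref{prop:variance}, the mean of $|G/(\varphi(q)\Lambda)^n-1|$ is $O(z^{-1/(4n)})$ for large $H$. So if $z$ is a suitable constant multiple of $\varepsilon^{-4n}$, then $G\ge\frac12(\varphi(q)\Lambda)^n$ outside a proportion $\varepsilon/2$. Finally $\varphi(q)\Lambda\gg L/\log z$ by Mertens' theorem.
\end{proof}

\section{Pentagons}\label{sec:pentagons}

Let $n=2$, so that $b=(x_0,e_0,e_1,e_2,x_3)$. Besides $x_1$ and $x_2$, the diagonal entries are
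\begin{equation}\label{eq:pent}
c_{0,2}=\frac{e_0x_2+e_1x_0}{x_1},\qquad
c_{1,3}=\frac{e_1x_3+e_2x_1}{x_2},\qquad
c_{0,3}=\frac{x_3c_{0,2}+e_2x_0}{x_2}.
\end{equation}

\begin{Definition}
Let $p$ be a prime and let $b\in\ZZ_p^5$ have non-zero entries. Put
\[
\sigma_p(b):=\int\frac{dx_1\,dx_2}{|x_1x_2|_p},
\]
where we integrate over the $(x_1,x_2)\in\ZZ_p^2$ for which the entries \eqref{eq:pent} lie in $\ZZ_p$. Let $\sigma_{p,k}(b)$ be the part of this integral on which $x_1$ and $x_2$ have valuation at most $k$.
\end{Definition}

As in Section \ref{sec:volume}, flips preserve the measure. So $\sigma_p(b)$ does not depend on the choice of the vertex $*$.

\begin{Lemma}\label{lem:local}
\begin{enumerate}
\item The numbers $\sigma_p(b)$ and $\sigma_{p,k}(b)$ depend only on the valuations of the $b_i$.
\item We have $\int_{\ZZ_p^5}\sigma_p(b)\,db=1+p^{-2}$. In particular $\sigma_p(b)$ is finite.
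\item We have $\sigma_p(b)\ge(1-p^{-1})^2$. If $b_1\cdots b_5$ is a unit, then $\sigma_p(b)=1+p^{-2}$. If it has valuation one, then $\sigma_p(b)=1-p^{-1}+p^{-2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) For units $t,t_1,\dots,t_5$, the rescaling $c_{i,j}\mapsto t\,t_it_jc_{i,j}$ preserves integrality and the measure. Since $5$ is odd, the five products $t\,t_it_{i+1}$ can be arbitrary units.

(2) Fix $x_1,x_2$ with valuations $i\ge j$, and let $b$ be uniformly distributed. The entry $c_{0,2}$ is integral if and only if $p^j\mid e_1x_0$ and $e_0$ lies in a certain class modulo $p^{i-j}$. In that case $c_{0,2}$ is uniformly distributed in $\ZZ_p$. The other two conditions are $p^j\mid e_1x_3$ and $p^j\mid x_3c_{0,2}+e_2x_0$. So if $h$ is the minimum of $j$ and the valuations of $x_0,x_3$, the conditional probability of integrality is $p^{j-i}p^{-2(j-h)}$. For $t\le j$ the event $h\ge t$ has probability $p^{-2t}$. The total probability is therefore
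\[
p^{j-i}p^{-2j}\big(1+j(1-p^{-2})\big).
\]
Each pair of valuations has measure $(1-p^{-1})^2$. Including the symmetric case $i<j$, we obtain
\[
(1-p^{-1})^2\,\frac{p+1}{p-1}\sum_{j\ge0}p^{-2j}\big(1+j(1-p^{-2})\big)=1+p^{-2}.
\]
Finiteness follows from this and (1).

(3) Again let $(i,j)$ be the valuations of $(x_1,x_2)$. The pair $(0,0)$ always contributes $(1-p^{-1})^2$.

If $b=(1,1,1,1,1)$, then each of the pairs $(i,0)$ and $(0,i)$ with $i\ge1$ contributes $(1-p^{-1})p^{-i}$, and no other pair occurs. The sum is $1+p^{-2}$.

In the remaining case we may take $b=(1,1,p,1,1)$. The entries \eqref{eq:pent} are then $(x_2+p)/x_1$, $(x_1+p)/x_2$ and $(x_1+x_2+p)/(x_1x_2)$. The pair $(1,1)$ contributes $(p-2)p^{-2}$. Each of the pairs $(i,1)$ and $(1,i)$ with $i\ge2$ contributes $(1-p^{-1})p^{-i}$, and no other pair occurs. The sum is $1-p^{-1}+p^{-2}$.
\end{proof}

Thus $\Sg(b):=\prod_p\sigma_p(b)$ converges to a positive number for every $b\in\NN^5$. Since $\prod_p(1+p^{-2})=\zeta(2)/\zeta(4)=15/\pi^2$, part (3) gives the value stated in the introduction.

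\begin{Theorem}\label{thm:pentagon}
For every $\varepsilon>0$, all but $o(H^5)$ of the $b\in\{1,\dots,H\}^5$ satisfy
\[
\Big|\frac{F(b)}{5\,\Sg(b)L^2}-1\Big|\le\varepsilon.
\]
\end{Theorem}

\begin{proof}
Proposition \ref{prop:variance} will give a lower bound for $F$. Theorem \ref{thm:mean} will then show that this bound accounts for almost all friezes. We write $\EE$ for the average over $\{1,\dots,H\}^5$.

Fix $z$, $k$ and $0<\alpha<\beta<1$, and put $q:=\prod_{p\le z}p^{2k+1}$. Choose the vertex $*$. Let $s_1,s_2$ divide $\prod_{p\le z}p^k$, and let $r_1,r_2$ be units modulo $q$. Call $(s,r)$ \emph{suitable} for $b$ if the entries \eqref{eq:pent} are integral at all $p\le z$ when $x_i=s_iy_i$ and $y_i\equiv r_i\pmod q$. This depends only on $s$, $r$ and the class of $b$ modulo $q$. By the Chinese Remainder Theorem, the number of suitable pairs is $q^2\prod_{p\le z}\sigma_{p,k}(b)$.

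Let $G(b)$ be the sum of $Z(b)$ over the five choices of $*$ and all suitable $(s,r)$. Put
\[
W(b):=(\beta-\alpha)^2\sum_*\prod_{p\le z}\sigma_{p,k}(b),
\]
where in each term $\sigma_{p,k}$ is formed with the fan at $*$. This is a periodic function of $b$. Its mean $\overline W$ is at most $5\prod_p(1+p^{-2})$ by Lemma \ref{lem:local}\,(2). Proposition \ref{prop:variance} therefore gives
\begin{equation}\label{eq:GW}
\limsup_{H\to\infty}\EE\,|G/L^2-W|\ll z^{-1/8},
\end{equation}
with an absolute implied constant.

By Lemma \ref{lem:integral}, everything counted by $G(b)$ is a frieze over $\NN$. For a fixed vertex $*$ no frieze is counted twice. A frieze counted for two different vertices has two crossing diagonals with entries at most $qH^\beta$. By the Ptolemy relation, the product of these entries exceeds a product of two boundary entries. For large $H$ this is impossible if all $b_i\ge H^{(1+\beta)/2}$. So $F\ge G$ outside a proportion $o(1)$ of the $b$.

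As $W$ is bounded, \eqref{eq:GW} now implies $\EE\max(G-F,0)\le(O(z^{-1/8})+o(1))L^2$. Theorem \ref{thm:mean} and Example \ref{ex:V2} give $\EE F/L^2\to5\prod_p(1+p^{-2})$. Using $|F-G|=F-G+2\max(G-F,0)$, we conclude that
\begin{equation}\label{eq:FW}
\limsup_{H\to\infty}\EE\,|F/L^2-W|\le5\prod_p(1+p^{-2})-\overline W+O(z^{-1/8}).
\end{equation}

Keep $z$ fixed and let $k\to\infty$, $\alpha\to0$ and $\beta\to1$. By Lemma \ref{lem:local}\,(2), the right hand side of \eqref{eq:FW} becomes $O(z^{-1/8})$. By Lemma \ref{lem:local}\,(1), $W$ tends to $5\prod_{p\le z}\sigma_p$ uniformly on any set of $b$ whose valuations at the primes $p\le z$ are bounded. Such a set can be chosen to contain a proportion of the $b$ arbitrarily close to $1$, uniformly in $H$.

It remains to control the primes $p>z$. The proportion of $b$ with $p^2\mid b_1\cdots b_5$ for some $p>z$ is $O(1/z)$. For the other $b$, Lemma \ref{lem:local}\,(3) gives
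\[
\Big|\log\prod_{p>z}\sigma_p(b)\Big|\ll\frac1z+\sum_{p>z,\ p\mid b_1\cdots b_5}\frac1p,
\]
and the right hand side has mean $O(1/z)$. So $\prod_{p>z}\sigma_p$ tends to $1$ in probability as $z\to\infty$, uniformly in $H$. Together with Lemma \ref{lem:local}, this also shows that $\Sg$ lies between two positive constants outside an arbitrarily small proportion of the $b$. Letting $z\to\infty$, we find that $F/L^2-5\Sg$ tends to $0$ in probability as $H\to\infty$. The theorem follows.
\end{proof}

\begin{Remark}\label{rem:open}
The densities $\sigma_p(b)$ can be defined in the same way in every height. We conjecture that
\[
F(b)=(V_n+o(1))(\log H)^n\prod_p\sigma_p(b)
\]
for almost all $b$ whenever $n\ge2$. The proof for pentagons uses that, once $e_1$ is fixed, each of the two congruences has its own pair of boundary entries. For $n\ge3$ this is no longer so, and our variance estimate covers only part of the volume $V_n$. That suffices for Theorem \ref{thm:typical}, but not for the conjectured constant.
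\end{Remark}

\end{document}
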